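\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Dper}{\mathcal{D}^{per}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\sect}{sec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
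\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[The range of Franke's algebraicity theorem]{Sections of homology theories and the range of Franke's algebraicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an algebraicity theorem for adapted homology theories which needs neither a splitting nor finite cohomological dimension. It contains the theorem of Patchkoria and Pstr\k{a}gowski, and determines the range of algebraicity up to an error of two. We show that this error cannot be reduced and that Franke's bound is optimal for all values of its parameters, and we find the exact range for $KU$ and $k(n)$.
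\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we measure how closely a stable $\infty$-category with a homology theory resembles its algebraic model. The answer is governed by how coherently one can choose objects with prescribed homology. We prove
\begin{enumerate}
\item a generalization of Franke's algebraicity conjecture, in which the splitting is dropped and the cohomological dimension is replaced by the dimension of an arbitrary cogenerating subcategory, and
\item that the resulting bounds, including Franke's, are the best possible.
\end{enumerate}

Let $H\colon \Cc\to\A$ be a conservative, adapted homology theory. Suppose that $\A$ has cohomological dimension $d\leq q$ and a splitting of order $q+1$; that is, a decomposition into $q+1$ factors permuted cyclically by the shift. Patchkoria and Pstr\k{a}gowski \cite[Theorem 1.1]{PP} proved Franke's conjecture that in this case
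\begin{equation}\label{eq:pp}
h_{q+1-d}\,\Cc\simeq h_{q+1-d}\,\Dper(\A),
\end{equation}
where $\Dper(\A)$ is the derived $\infty$-category of differential objects in $\A$.

Our statement uses three notions. We call $H$ \emph{convergent} if either $\A$ has finite cohomological dimension, or countable products exist, are exact in $\A$ and are preserved by $H$. The homotopy groups of modules over any ring spectrum are convergent. A \emph{section of order $m$} over a subcategory $\X\subseteq\A$ is a lift $\X\to h_m\Cc$ of the inclusion which takes the shift to the suspension. Finally, if $\X$ is \emph{cogenerating} in the sense of Definition \ref{def:cogen}, its \emph{dimension} is the global dimension of the category of finitely presented functors on $\X$.

\begin{theorem}[Algebraicity from a section, \ref{thm:main}]\label{intro:main}
Let $H\colon\Cc\to\A$ be a conservative, adapted, convergent homology theory. Suppose that $H$ has a section of order $m$ over a cogenerating subcategory of dimension $g<m$. Then there is an equivalence
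\[
h_{m-g}\,\Cc\simeq h_{m-g}\,\Dper(\A)
\]
compatible with suspension and homology.
\end{theorem}

The smallest cogenerating subcategory consists of the injectives. It has dimension $d$, and a splitting of order $q+1$ gives a section of order $q+1$ over it, so we recover \eqref{eq:pp}. The largest one is $\A$ itself, and its dimension is \emph{at most two}, even when $d$ is infinite.

For $\X=\A$, a section is also necessary for algebraicity. Let $\alg(H)$ be the supremum of those $k$ for which there is an equivalence $h_k\Cc\simeq h_k\Dper(\A)$ compatible with suspension and homology. Let $\sect(H)$ be the supremum of the orders of sections over $\A$. Empty suprema are zero.

\begin{theorem}[The range of algebraicity, \ref{cor:range}, \ref{rem:equal}, \ref{thm:two}]\label{intro:range}
Every conservative, adapted, convergent homology theory satisfies
\[
\sect(H)-2\ \leq\ \alg(H)\ \leq\ \sect(H).
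\]
Both inequalities are optimal: for each $k\geq1$, each of them is an equality for some $H$ with $\alg(H)=k$.
\end{theorem}

In particular, the natural guess that $\alg(H)$ always equals $\sect(H)$ is false. The following are some cases to which Theorem \ref{intro:main} applies.

\begin{example}[Ring spectra which are not sparse, \ref{thm:e2}]
For odd $p$ we have $h_k\Mod_R\simeq h_k\D(R_*)$ in the following cases:
\begin{enumerate}
\item $R=ku_{(p)}$ or $ko_{(p)}$, and $k=2p-4$,
\item $R=tmf_{(p)}$ with $p\geq 5$, and $k=2p-5$,
\item $R$ is Morava $E$-theory of height $n<2p-2$, and $k=2p-2-n$.
\end{enumerate}
Applied directly to these rings, \eqref{eq:pp} gives at most $k=2$.
\end{example}

\begin{example}[Singular coefficients, \ref{thm:singular}]
For the same $R$ and $k$, modules over $R[x]/x^r$ are algebraic up to level $k-2$, for every $r$. Modules over the coordinate ring of an $r$-dimensional affine toric variety over $R$ are algebraic up to level $k-r$. The homotopy rings here generally have infinite global dimension.
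\end{example}

\subsection{Optimality of Franke's bound}

In \cite[\S8.1]{PP}, Morava $K$-theory is used to show that \eqref{eq:pp} is optimal when $d=0$ and $q+1=2p^n-2$. We treat all parameters.

\begin{theorem}[Optimality, \ref{thm:sharp}]
For all $0\leq d\leq q$ there is an $\mathbf{E}_1$-ring $R$, with $R_*$ concentrated in degrees divisible by $q+1$ and of graded global dimension $d$, such that
\[
h_{q+2-d}\Mod_R\not\simeq h_{q+2-d}\,\D(R_*).
\]
\end{theorem}

The same section of \cite{PP} leaves open whether one more level can be gained for complex $K$-theory or for connective Morava $K$-theory. It cannot.

\begin{theorem}[$KU$ and $k(n)$, \ref{thm:ku}]
There is an equivalence $h_k\Mod_{KU}\simeq h_k\D(KU_*)$ only for $k=1$. For any $\mathbf{E}_1$-structure on $k(n)$, there is an equivalence $h_k\Mod_{k(n)}\simeq h_k\D(k(n)_*)$ if and only if $k\leq 2p^n-3$.
\end{theorem}

These two results exclude all equivalences, whether or not they respect homology. We do not determine the exact range for $BP\langle n\rangle$-modules or for $E(n)$-local spectra.

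\subsection{Summary of contents}

In \S\ref{sec:sections}, we introduce cogenerating subcategories and sections. Theorem \ref{intro:main} is proved in \S\ref{sec:proof}. The proof builds from the section a single stable $\infty$-category which maps to both sides, and uses neither \eqref{eq:pp} nor Goerss--Hopkins theory. We give the applications to ring spectra in \S\ref{sec:appl} and the counterexamples in \S\ref{sec:opt}.

\subsection{Background and earlier work}

The subject starts with Bousfield's classification of $K$-local spectra \cite{Bou} and Franke's manuscript \cite{Fr}. Cases of Franke's conjecture were proved by Patchkoria \cite{Pa} and Pstr\k{a}gowski \cite{Ps} before the general solution in \cite{PP}. A section over the injectives is the \emph{Bousfield functor} of \cite[\S7.2]{PP}, where it is observed that the splitting serves only to construct it. That case of Theorem \ref{intro:main} should therefore be credited to \cite{PP}. The free monad of \S\ref{sub:tau} is an analogue of their thread monad.

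Barkan \cite{Ba} proved symmetric monoidal algebraicity in smaller ranges. This includes modules over Morava $E$-theory at level $k$ when $2p>(k+4)n+k+2$, which he reaches, as we do, through fixed points for $\F_p^\times$. Over a field, Rizzardo, Symons and Van den Bergh \cite{RSV} obtain triangulated equivalences for $N$-formal $A_\infty$-categories whose cohomology is coherent of finite global dimension $d$, when $N\geq 8d+7$.

Several ideas come from algebra. The dimension of a cogenerator, and the bound of two, are due to Auslander \cite{Au1,Au2}. Extending a partially coherent functor to complexes of bounded length is a method of Rizzardo and Van den Bergh \cite{RV}, which is combined with Auslander algebras in \cite{RRV}. The use of rational function fields to produce obstructions also appears in \cite{RV}. That a comparison of derived categories can be independent of cohomological dimension is familiar from Canonaco, Neeman and Stellari \cite{CNS}. Lemma \ref{lem:endo} follows the classical realization of rings as endomorphism rings \cite{BB,Co}.

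\subsection{Conventions}

We follow the terminology of \cite{PP}. A \emph{local grading} is an autoequivalence $[1]$, and a locally graded functor comes with an equivalence commuting it with $[1]$. Stable $\infty$-categories are graded by $\Sigma$. We write $\map$ for mapping spectra, taken to be connective in an $\infty$-category which is only additive. Modules are right modules, and $\D(R_*)$ is the stable derived $\infty$-category of $R_*$ with zero differential. We enlarge the universe when necessary.

The $\infty$-category $h_k\Cc$ is obtained by $(k-1)$-truncating mapping spaces. We use two standard facts, see \cite[\S2.3.4]{HTT}. A diagram in $h_k\Cc$ indexed by a simplicial set of dimension at most $k+1$ lifts to $\Cc$. A diagram in a $k$-category extends uniquely from the $(k+1)$-skeleton of the indexing simplicial set.

\section{Homology theories and their sections}\label{sec:sections}

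In this section we make the hypotheses of Theorem \ref{intro:main} precise and record their formal consequences.

\subsection{Convergence and the algebraic model}

A \emph{homology theory} is a locally graded homological functor $H\colon\Cc\to\A$ from a stable $\infty$-category to an abelian category. It is \emph{adapted} if $\A$ has enough injectives and each injective is the homology of an object $I$ such that
\begin{equation}\label{eq:adapted}
[X,I]\xrightarrow{\ \cong\ }\Hom_\A(HX,HI)\quad\text{for all }X.
\end{equation}
If $H$ is also conservative, then \eqref{eq:adapted} holds for every $I$ with injective homology. We call such objects \emph{injective}.

\begin{definition}\label{def:conv}
A homology theory is \emph{convergent} if either
\begin{enumerate}
\item[(a)] $\A$ has finite cohomological dimension, or
\item[(b)] $\A$ has exact countable products, $\Cc$ has countable products, and $H$ preserves them.
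\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generate}
If $H$ is conservative, adapted and convergent, then the injectives generate $\Cc$ under shifts, cofibres and, in case (b), countable products.
\end{lemma}

\begin{proof}
Given $Y=Y_0$, let $Y_{n+1}$ be the fibre of an $H$-monomorphism from $Y_n$ to an injective. In case (a), some $Y_n$ is injective. In case (b), the transition maps vanish on homology, so $1-\mathrm{shift}$ is an equivalence of $\prod Y_n$ and $\varprojlim Y_n=0$. Hence $Y$ is the limit of the cofibres of $Y_n\to Y$, each of which is finitely built from injectives.
\end{proof}

Let $d\A$ be the category of pairs $(a,\partial\colon a\to a[1])$ with $\partial^2=0$, and let $\Dper(\A)$ be its localization at the quasi-isomorphisms. The zero differential defines a locally graded functor $z\colon\A\to\Dper(\A)$. In finite dimension, the following is in \cite[\S7.1]{PP}.

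\begin{lemma}\label{lem:dper}
If $\A$ has enough injectives, then $\Dper(\A)$ is stable and $H\colon\Dper(\A)\to\A$ is conservative and adapted. If $\A$ has exact countable products, then $H$ satisfies (b).
\end{lemma}

\begin{proof}
Inverting the chain homotopy equivalences gives the differential graded nerve of $d\A$, as in \cite[1.3.4.5]{HA}. This is stable, and $\Dper(\A)$ is its Verdier quotient by the acyclic objects \cite[I.3.3]{NS}. For $i$ injective, chain homotopy classes of maps $X\to z(i)$ form the group $\Hom(HX,i)$. It vanishes for acyclic $X$, so it is unchanged in the quotient. If countable products are exact, the acyclics are closed under them, and so the quotient functor preserves them \cite[\S3.2]{Ne}.
\end{proof}

\subsection{Cogenerating subcategories}

\begin{definition}\label{def:cogen}
A full additive subcategory $\X\subseteq\A$ is \emph{cogenerating} if it contains the injectives, is closed under summands and $[\pm1]$, and has weak cokernels. The finitely presented functors $\X\to\mathrm{Ab}$ then form an abelian category, whose opposite we denote by $\A_\X$. The \emph{dimension} of $\X$ is the cohomological dimension of $\A_\X$.
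\end{definition}

The category $\A_\X$ is locally graded and has enough injectives, and the Yoneda embedding identifies its injectives with $\X$.

\begin{example}\label{ex:dim}
If $\X$ consists of the injectives, then $\A_\X\simeq\A$. If $\X=\A$, the dimension is at most two, because the kernel of $f^*\colon\Hom(b,-)\to\Hom(a,-)$ is the projective functor $\Hom(\operatorname{coker}f,-)$.
\end{example}

\begin{lemma}\label{lem:quot}
The inclusion of $\X$ extends to an exact, locally graded functor $L\colon\A_\X\to\A$. The induced functor $L\colon\Dper(\A_\X)\to\Dper(\A)$ is the Verdier localization at the maps inverted by $LH$.
\end{lemma}

\begin{proof}
Let $L$ be the left exact extension. If $M=\ker(x^0\to x^1)$ with $x^j\in\X$, and $i\in\A$ is injective, then
\[
\Hom_{\A_\X}(M,i)\cong\operatorname{coker}\big(\Hom(x^1,i)\to\Hom(x^0,i)\big)\cong\Hom_\A(LM,i).
\]
So $L$ is exact. It also has a right adjoint, which sends the kernel in $\A$ of a map of injectives to the kernel of that map in $\A_\X$, and the counit is invertible. The adjunction passes to differential objects, so $d\A_\X\to d\A$ is a reflective localization. Now invert the quasi-isomorphisms.
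\end{proof}

\subsection{Sections}

\begin{definition}
Let $H$ be conservative and $m\geq1$. A \emph{section of order $m$} over $\X$ is a locally graded functor $\X\to h_m\Cc$, together with a locally graded isomorphism between its composite with $H$ and the inclusion.
\end{definition}

\begin{remark}\label{rem:span}
A section exists if and only if there is a locally graded additive functor $s\colon\B\to\Cc$ from an additive $\infty$-category such that $Hs$ induces an equivalence $h_m\B\simeq\X$. Indeed, a section is additive by conservativity, and we can take $\B=\X\times_{h_m\Cc}\Cc$. In the other direction, take $h_ms$.
\end{remark}

\begin{example}[The Bousfield functor]\label{ex:split}
Suppose that $\A\simeq\prod\A_\phi$ is a splitting of order $q+1$. Let $\B_\phi\subseteq\Cc$ consist of the injectives with homology in $\A_\phi$. By \eqref{eq:adapted}, its mapping spaces have no homotopy in degrees $1,\dots,q$. Hence the direct sum functor $\prod\B_\phi\to\Cc$ gives a section of order $q+1$ over the injectives.
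\end{example}

\section{The algebraicity theorem}\label{sec:proof}

Throughout this section, $H\colon\Cc\to\A$ is conservative, adapted and convergent, $\X$ is cogenerating of dimension at most $g<m$, and $s\colon\B\to\Cc$ is as in Remark \ref{rem:span}. We put
\[
k=m-g,\qquad \D=\Dper(\A),\qquad \D'=\Dper(\A_\X).
\]
We will construct exact functors $\D'\leftarrow\K\to\Cc$, and show that the first restricts to an equivalence of homotopy $k$-categories on a subcategory of $\K$.

\subsection{Freely adjoining $\tau$}\label{sub:tau}

\begin{construction}
On additive functors $M$ from $\B^{op}$ to spectra, define an autoequivalence by $(SM)(b)=\Sigma M(b[1])$. Let $\mathcal{E}$ be the $\infty$-category of pairs $(M,\tau\colon SM\to M)$, which is stable \cite[II.1.5]{NS}. The forgetful functor has the left adjoint $M\mapsto\bigoplus_{n\geq0}S^nM$. We write $Tb$ for its value on $\map_\B(-,b)$, so that
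\begin{equation}\label{eq:free}
\map(Tb,M)\simeq M(b),\qquad \map(Tb,Tb')\simeq\bigoplus_{n\geq0}\Sigma^n\map_\B(b[n],b').
\end{equation}
The formula $(M,\tau)\mapsto(SM,S\tau)$ lifts $S$ to $\mathcal{E}$, and the structure maps form a natural transformation $\tau\colon S\to\mathrm{id}$. We grade $\mathcal{E}$ by $[1]=\Sigma S^{-1}$. Then $T$ is locally graded, and $\tau$ can be read as a natural map $\Sigma X\to X[1]$. Let $\K\subseteq\mathcal{E}$ be the stable subcategory generated by the objects $Tb$.
\end{construction}

\begin{lemma}\label{lem:extend}
A locally graded additive functor $f$ from $\B$ to a stable $\infty$-category extends along $T$ to an exact, locally graded functor on $\K$ which inverts $\tau$.
\end{lemma}

\begin{proof}
Put $y(c)=\map(f(-),c)$. The grading of $f$ gives an equivalence $Sy(c)\simeq y(c)$, which makes $y$ an exact functor to $\mathcal{E}$. Those $X$ for which $\map(X,y(-))$ is corepresentable form a stable subcategory. By \eqref{eq:free} it contains $Tb$, with corepresenting object $f(b)$. This defines the exact extension.

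The map $\tau^*\colon\map(X,y(c))\to\map(SX,y(c))$ is given by applying $S$ and composing with the structure map of $y(c)$, so it is an equivalence. Hence the extension inverts $\tau$. This makes it locally graded, and on the objects $Tb$ we recover the given grading of $f$.
\end{proof}

\begin{notation}
We apply Lemma \ref{lem:extend} to the composite $\B\to\X\subseteq\A_\X\xrightarrow{z}\D'$ and to $s$, and denote the results by
\[
U\colon\K\to\D',\qquad V\colon\K\to\Cc.
\]
The objects $UTb$ are precisely the injectives of $\D'$. We write $\Psi(X,Y)$ for the fibre of $\map(X,Y)\to\map(UX,UY)$. It is exact in both variables.
\end{notation}

\subsection{Resolutions}

\begin{definition}
Let $\R_0\subseteq\K$ consist of the objects $Tb$. Let $\R_n$ consist of the fibres of those maps $Tb\to Z$, with $Z\in\R_{n-1}$, which $HU$ takes to epimorphisms. Each $\R_n$ is closed under $[\pm1]$ and contains $\R_{n-1}$. We put $\R=\R_g$.
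\end{definition}

\begin{lemma}\label{lem:estimate}
Let $X\in\R$. Then $\map(X,Tb)$ is connective for every $b$. If $Y\in\R_n$, then
\[
\pi_i\Psi(X,Y)=0\quad\text{for }-1\leq i<m-n.
\]
\end{lemma}

\begin{proof}
We first show that $\map(X,Tb)$ is connective and that the fibre of
\[
\map(X,Tb)\to\tau_{\geq0}\map(UX,UTb)
\]
is $m$-connective. This gives the case $n=0$.

Suppose that $X=Tb'$. On the $j$-th summand of \eqref{eq:free}, the functor $U$ is, up to an equivalence of the target, the $j$-fold suspension of
\[
\map_\B(b'[j],b)\to\map(UT(b'[j]),UTb).
\]
This is bijective on $\pi_0$ by \eqref{eq:adapted}. As the mapping spectra of $\B$ have no homotopy in degrees $1,\dots,m-1$, we see that $U$ is onto in all degrees $\geq0$ and injective in degrees $<m$, as needed.

Now let $X$ be the fibre of $Tb'\to Z$ as in the definition. Since $UTb$ is injective, mapping $UX\to UTb'\to UZ$ into it gives short exact sequences of homotopy groups. The connective covers of the three mapping spectra therefore form a cofibre sequence. Both claims follow by induction, as cofibres preserve connectivity.

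Finally, if $Y$ is the fibre of $Tb\to Z$ with $Z\in\R_{n-1}$, we induct on $n$ using the exact sequence $\pi_{i+1}\Psi(X,Z)\to\pi_i\Psi(X,Y)\to\pi_i\Psi(X,Tb)$.
\end{proof}

\begin{corollary}\label{cor:U}
The functor $U$ induces an equivalence $h_k\R\simeq h_k\D'$.
\end{corollary}

\begin{proof}
Full faithfulness is Lemma \ref{lem:estimate}. We show by induction on $n\leq g$ that an object whose homology has injective dimension at most $n$ comes from $\R_n$. For $n>0$, it is the fibre of an $H$-epimorphism $UTb\to Z'$, where $HZ'$ has injective dimension less than $n$. Write $Z'\simeq UZ$ with $Z\in\R_{n-1}$, lift the map by Lemma \ref{lem:estimate}, and take the fibre.
\end{proof}

\begin{lemma}\label{lem:homology}
There is a locally graded isomorphism $\eta\colon LHU\cong HV$ of functors $\R\to\A$. Each $X\in\R$ has a map to some $Tb$ which these functors take to a monomorphism.
\end{lemma}

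\begin{proof}
On $h_1\R_0\simeq\X$ both functors are the inclusion. We construct by induction a map as in the second claim, and an isomorphism $\eta_X$ compatible with all maps $X\to Tb$. Because of the monomorphisms, such isomorphisms are unique, natural, and compatible with $[1]$.

Let $X$ be the fibre of $Tb'\to Z$ as in the definition. Since $L$ is exact, $LHU$ takes this map to an epimorphism. So does $HV$, by naturality of $\eta$ on $\R_{n-1}$. Both functors thus take $X$ to the kernel, which gives $\eta_X$ and the monomorphism. Every map $X\to Tb$ extends over $Tb'$, because $\pi_{-1}\map(Z,Tb)=0$, and so is compatible with $\eta_X$.
\end{proof}

The subcategory $\R$ is not closed under cofibres. The next lemma compensates for this.

\begin{lemma}\label{lem:cofibre}
Let $m\geq2$, and let $C\in\K$ be the cofibre of a map $X\to Y$ in $\R$. Then there is a map $e\colon C\to Z$ with $Z\in\R$ which both $U$ and $V$ invert.
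\end{lemma}

\begin{proof}
Lemma \ref{lem:estimate} and the exact sequences $\pi_{i+1}\Psi(X,-)\to\pi_i\Psi(C,-)\to\pi_i\Psi(Y,-)$ give
\[
\pi_{-1}\Psi(C,Z)=0\ \text{ for }Z\in\R,\qquad \pi_0\Psi(C,Tb)=0.
\]
Choose $Z\in\R$ with $UC\simeq UZ$. By the first equality, this equivalence lifts to a map $e$. By Corollary \ref{cor:U}, there is a map $Z\to X[1]$ for which the diagram
\[
\begin{array}{ccccccccc}
X&\to&Y&\to&C&\to&\Sigma X&\to&\Sigma Y\\
\|&&\|&&\downarrow{\scriptstyle e}&&\downarrow{\scriptstyle\tau}&&\downarrow{\scriptstyle\tau}\\
X&\to&Y&\to&Z&\to&X[1]&\to&Y[1]
\end{array}
\]
commutes after applying $U$. All squares but the third commute already in $h_1\K$. By the second equality, the third commutes after composing with any map $X[1]\to Tb$. Hence it commutes after applying $HV$, by Lemma \ref{lem:homology}.

The top row becomes exact under $HV$. The bottom row becomes exact under $LHU$, and it lies in $\R$, so it becomes exact under $HV$ as well. By the five lemma $HV(e)$ is invertible, and $H$ is conservative.
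\end{proof}

\subsection{Proof of the theorem}

\begin{theorem}\label{thm:main}
There is a locally graded equivalence $F\colon h_{m-g}\Dper(\A)\to h_{m-g}\Cc$ with a locally graded isomorphism $HF\cong H$.
\end{theorem}

\begin{proof}
If $m=1$, then $g=0$. So $\A_\X$ and its localization $\A$ are semisimple, and $H$ identifies both homotopy categories with $\A$. Assume that $m\geq2$ and consider
\[
\D'\to h_k\D'\simeq h_k\R\xrightarrow{\ V\ }h_k\Cc.
\]
Its composite with $H$ is $LH$, by Lemma \ref{lem:homology}. By conservativity and Lemma \ref{lem:quot}, it descends to a locally graded functor $F\colon h_k\D\to h_k\Cc$ with $HF\cong H$. Checking on homology, we see that $F$ preserves finite products, and countable products in case (b).

Every distinguished triangle of $h_1\D$ is isomorphic to the image of one in $h_1\D'$. By Lemma \ref{lem:cofibre}, $F$ therefore takes any two consecutive maps of a distinguished triangle to two consecutive maps of a distinguished triangle. In particular, $[FX,F(-)]$ is a homological functor on $\D$ for each $X$.

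Consider those $Y$ for which $[X,Y]\to[FX,FY]$ is bijective for all $X$. They include the injectives, by \eqref{eq:adapted}. They are closed under shifts, under cofibres by the five lemma, and in case (b) under countable products. By Lemmas \ref{lem:generate} and \ref{lem:dper}, $h_1F$ is fully faithful. Its essential image then contains the injectives and has the same closure properties, so $h_1F$ is an equivalence.

It remains to compare $\pi_i$ of mapping spaces for $0<i<k$. By additivity, we may take the zero map as base point. Any object of $\D$ is of the form $LUX$ with $X\in\R$, and $FLUX\simeq VX$. The map $\tau^i\colon\Sigma^iX\to X[i]$ is an element of $\pi_i\Map(X,X[i])$, and both $U$ and $V$ invert it. Composition with its images thus gives the horizontal bijections in the commutative square
\[
\begin{array}{ccc}
[LU(X[i]),Y]&\xrightarrow{\ \cong\ }&\pi_i\Map(LUX,Y)\\
\downarrow&&\downarrow\\
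{[V(X[i]),FY]}&\xrightarrow{\ \cong\ }&\pi_i\Map(VX,FY).
\end{array}
\]
The left vertical map is bijective, hence so is the right one.
\end{proof}

\begin{corollary}\label{cor:range}
We have $\sect(H)-2\leq\alg(H)\leq\sect(H)$.
\end{corollary}

\begin{proof}
For the first inequality, take $\X=\A$ and use Example \ref{ex:dim}. For the second, compose an equivalence with $z\colon\A\to\Dper(\A)$.
\end{proof}

\section{Applications to ring spectra}\label{sec:appl}

In this section we construct sections for $\pi_*\colon\Mod_R\to\Mod_{R_*}$, where $R$ is an $\mathbf{E}_1$-ring. Both this homology theory and its opposite are conservative and adapted \cite[\S6.5]{PP}, and both satisfy condition (b) of Definition \ref{def:conv}. The algebraic model is $\D(R_*)$.

\subsection{Weights}

\begin{definition}
A $\Z$-graded $\mathbf{E}_1$-ring $B$ has \emph{gap $m$} if $\pi_iB(j)=0$ whenever $i<j+m$ and $i\neq j$. We call $j$ the weight, and write $B^\heartsuit$ for the graded ring $\bigoplus_j\pi_jB(j)$.
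\end{definition}

\begin{proposition}\label{prop:weights}
Let $Y$ be an $R$-module such that $G=\pi_*Y$ is finitely generated and has $R_*$ as a summand, and put $\Gamma=\End_{R_*}(G)$. Suppose that $B$ has gap $m$, and that a ring map $\bigoplus_jB(j)\to\End_R(Y)$ induces $B^\heartsuit\cong\Gamma$. Then $\pi_*$ has a section of order $m$ over the category $\X$ of summands of sums of shifts of $G$. If $\Gamma$ has graded global dimension at most $g<m$, then
\[
h_{m-g}\Mod_R\simeq h_{m-g}\D(R_*).
\]
\end{proposition}

\begin{proof}
On graded $B$-modules, let $[1]$ suspend and raise the weight by one. Let $\B$ consist of the retracts of sums of the modules $B[j]$. Since $\map(B[j],P)\simeq\Sigma^{-j}P(j)$, the functor $P\mapsto\bigoplus_j\pi_jP(j)$ identifies $h_m\B$ with the projective graded $\Gamma$-modules. These are identified with $\X$ by $-\otimes_\Gamma G$. Forgetting weights and applying $-\otimes_BY$ thus gives a functor $\B\to\Mod_R$ as in Remark \ref{rem:span}.

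The finitely presented functors on $\X^{op}$ are the graded $\Gamma$-modules. So $\X^{op}$ is cogenerating of dimension at most $g$ in $\Mod_{R_*}^{op}$, and we apply Theorem \ref{thm:main} to the opposite homology theory.
\end{proof}

\subsection{Even ring spectra}

\begin{theorem}\label{thm:e2}
Let $R$ be either Morava $E$-theory $E_n$ at $p$, or an $\mathbf{E}_2$-ring with $R_*=\Z_{(p)}[x_1,\dots,x_l]$ for classes $x_i$ of even degree. If $R_*$ has graded global dimension $d<2p-2$, then
\[
h_{2p-2-d}\Mod_R\simeq h_{2p-2-d}\D(R_*).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:weights}, it suffices to find $B\to R$ with gap $2p-2$ and $B^\heartsuit\cong R_*$. The multiplication of an $\mathbf{E}_2$-ring is an $\mathbf{E}_1$-map, so we can build $B$ as a tensor product.

In the polynomial case, let $B_0$ be obtained from $\Sph_{(p)}$ by attaching an $\mathbf{E}_1$-cell along the generator of $\pi_{2p-3}\Sph_{(p)}$. It has no homotopy in degrees $1,\dots,2p-3$, and it maps to $R$ because $R_*$ is even. Take $B=B_0\otimes\bigotimes_i\Sph[x_i]$, where $\Sph[x_i]$ is the free $\mathbf{E}_1$-ring on a class of degree and weight $|x_i|$.

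The central subgroup $\F_p^\times$ of the Morava stabilizer group acts on $E_n$ by $\mathbf{E}_\infty$-maps \cite{GH}. Its invariants in $\pi_*E_n=\pi_0E_n[u^{\pm1}]$ are the classes of degree divisible by $2p-2$. Take $B=\tau_{\geq0}(E_n^{h\F_p^\times})\otimes\Sph[u^{\pm1}]$, with $u$ of degree and weight $2$.
\end{proof}

\subsection{Singular coefficient rings}

\begin{theorem}\label{thm:singular}
Let $R$ and $d$ be as in Theorem \ref{thm:e2}. Let either
\begin{enumerate}
\item $R'=R[x]/x^r$ with $|x|=0$, and $e=2$, or
\item $R'=R[M]$ for the monoid $M$ of lattice points of a full-dimensional, pointed rational polyhedral cone in $\mathbb{R}^r$, and $e=r$.
\end{enumerate}
Then $h_k\Mod_{R'}\simeq h_k\D(R'_*)$ whenever $1\leq k\leq 2p-2-d-e$.
\end{theorem}

\begin{proof}
In both cases $R'=R\otimes\Sigma^\infty P$ for a pointed monoid $P$. We choose finitely many pointed $P$-sets $Z_i$, one of which is $P$. In (1), these are the quotients $P/x^i$. In (2), they are the sets of lattice points in the real translates of the cone, up to isomorphism; their linearizations are the conic modules. Over any coefficient ring, the non-zero maps of $P$-sets form a basis of the homomorphisms between the linearizations.

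The ring spectrum $\widetilde\Gamma=\bigoplus_{i,j}\Sigma^\infty\Hom_P(Z_i,Z_j)$ is a sum of copies of $\Sph$; put $\Gamma=\pi_0\widetilde\Gamma$. With $B$ as in the previous proof, Proposition \ref{prop:weights} applies to the action of $B\otimes\widetilde\Gamma$ on $R\otimes\bigoplus\Sigma^\infty Z_i$. It remains to show that $R_*\otimes\Gamma$ has global dimension at most $d+e$.

For every prime $\ell$, the algebra $\overline{\F}_\ell\otimes\Gamma$ has global dimension at most $e$. In (1) it is an Auslander algebra \cite[VI.5]{ARS}, and in (2) this is the main theorem of \cite{FMS}. As $\Gamma\otimes\Gamma^{op}$ is finite over a finitely generated commutative ring, the projective dimension of the bimodule $\Gamma$ can be tested on simple bimodules, and these are finite. After extending scalars to $\overline{\F}_\ell$, they become sums of bimodules $\Hom(S,S')$, whose Hochschild cohomology is $\Ext^*(S,S')$. So $\Gamma$ has a projective bimodule resolution of length $e$. Tensoring with it resolves any $R_*\otimes\Gamma$-module by summands of modules induced from $R_*$, which have projective dimension at most $d$.
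\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

All of our counterexamples use the same feature of the algebraic model: endomorphisms of a differential object act on it strictly. We find objects on the other side which admit no such coherent action.

\subsection{A family of differential graded algebras}

In this subsection and the next two we work over $\F_2$, so that there are no signs.

\begin{construction}\label{con:omega}
Fix $r\geq3$. Let $\Omega_0$ be the free algebra on classes $t_I$ of degree $|I|-1$, for $\emptyset\neq I\subseteq\{1,\dots,r\}$, with
\[
\partial t_I=\sum_{\emptyset\neq J\subsetneq I}t_Jt_{I\setminus J}.
\]
This is the cobar construction of an exterior coalgebra, so its homology is $\F_2[t_1,\dots,t_r]$, where $t_i=t_{\{i\}}$. We write $t=t_{\{1,\dots,r\}}$ and $w=\partial t$.

Let $\Omega$ be the derived localization of $\Omega_0$ at a multiplicative set of polynomials. It is obtained by adjoining free generators of non-negative degree whose differentials do not involve $t$, and its homology is the ordinary localization \cite{BCL}. Omitting the generator $t$ gives differential graded subalgebras $\Omega_0'\subset\Omega_0$ and $\Omega'\subset\Omega$, with the same $\pi_0$.

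Let $E$ be a differential graded algebra, $\delta$ a derivation of degree $r-1$ commuting with $\partial$, and $\gamma$ a central cycle of degree $r-2$ with $\delta\gamma=0$. We write $E\#\Omega$ for $E\otimes\Omega$, with the product and differential in which $E$ commutes with $\Omega'$ and
\[
tx+xt=\delta(x)\ \text{ for }x\in E,\qquad \partial t=w+\gamma.
\]
A \emph{connection} on an $E$-module is an operator $\nabla$ of degree $r-1$ such that $\nabla(yx)=\nabla(y)x+y\delta(x)$.
\end{construction}

\begin{lemma}\label{lem:connection}
Let $E$ have zero differential, and put $A=E\#\Omega$. Let $Y$ be a module over $A[s_1,\dots,s_r]$, with the $s_i$ central of degree zero, such that $s_i=t_i$ on $\pi_*Y$. Assume that $\pi_0\End_E(Y)$ acts faithfully on $\pi_*Y$, and that $\pi_i\End_E(Y)=0$ for $0<i<r-2$. Then $Y$ is quasi-isomorphic to an $E$-module with a connection satisfying $[\partial,\nabla]=\gamma$.
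\end{lemma}

\begin{proof}
The $t_i$ enter the differential of $\Omega_0$ only through commutators. So $t_i\mapsto t_i+s_i$, with all other generators fixed, defines a map $E\#\Omega_0\to A[s_1,\dots,s_r]$. Restrict $Y$ along it and replace it by a semifree module. As $E\#\Omega_0$ is semifree over $E$, the strict $E$-linear endomorphisms of $Y$ compute $\End_E(Y)$.

The action gives a map $\rho\colon\Omega_0'\to\End_E(Y)^{op}$ which kills each $t_i$ in $\pi_0$. We deform $\rho$, one degree at a time, to a map vanishing on all generators of degree less than $r-2$. The obstruction for a generator of degree $i$ lies in $\pi_i\End_E(Y)$, and vanishes by assumption. Each monomial of $w$ contains such a generator, so $\rho(w)=\partial h$ for some $h$. The sum of $h$ and the action of $t$ is the required connection.
\end{proof}

\subsection{Franke's bound}

\begin{theorem}\label{thm:sharp}
Let $0\leq d\leq q$ and $K=\F_2(t_{d+1},\dots,t_{q+3})$. There is a differential graded algebra $R$ with
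\[
R_*=K[t_1,\dots,t_d][u^{\pm1}],\qquad |u|=q+1,
\]
such that $h_{q+2-d}\Mod_R$ and $h_{q+2-d}\D(R_*)$ are not equivalent.
\end{theorem}

\begin{proof}
In Construction \ref{con:omega}, take $r=q+3$ and invert the non-zero polynomials in $t_{d+1},\dots,t_r$. Put $E=\F_2[u^{\pm1}]$, $\delta=0$, $\gamma=u$ and $R=E\#\Omega$. The quotient of $\F_2[u]\#\Omega$ by $u$ is $\Omega$, and the quotient map is onto in homology. This gives the formula for $R_*$.

By Theorem \ref{thm:main} and Example \ref{ex:split}, there is an $R$-module $X$ with $\pi_*X=R_*/(t_1,\dots,t_d)$. As $d\leq q$, the Adams spectral sequence gives $\pi_0\End(X)=K$. Put $k=q+2-d$, suppose that there is an equivalence of homotopy $k$-categories, and let $Y\in\D(R_*)$ correspond to $X$.

We first identify $Y$. The kernel $\mathfrak{p}$ of the map from $R_0$ to the field $\pi_0\End(Y)$ is prime; let $\kappa$ be its residue field. The object $Y$ is $\mathfrak{p}$-local, and a regular system of parameters at $\mathfrak{p}$ acts on it by null maps. So $Y$ is a retract of its tensor product with the Koszul complex, which is a sum of shifts of $\kappa[u^{\pm1}]$. It follows that for some $i$ there are maps $\Sigma^i\kappa[u^{\pm1}]\to Y\to\Sigma^i\kappa[u^{\pm1}]$ whose composite is an isomorphism on homology. Since $Y$ is indecomposable, $Y\simeq\Sigma^i\kappa[u^{\pm1}]$. The field $\pi_0\End(Y)$ retracts onto $\kappa$, so it equals $\kappa$ and acts strictly on $Y$.

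Hence the tautological action of $K^\times$ on $X$ is coherent in $h_k\Mod_R$. Restrict it to the free abelian group on $t_{d+1},\dots,t_r$. The classifying space is a torus of dimension $r-d=k+1$, so the action lifts to $\Mod_R$. Letting $s_1,\dots,s_d$ act by zero, we obtain an $R[s_1,\dots,s_r]$-module structure on $X$ with $s_i=t_i$ on homotopy.

As $E$ is a graded field, $\pi_*\End_E(X)=\End_E(\pi_*X)$, which is concentrated in degrees divisible by $r-2$. Lemma \ref{lem:connection} shows that $u$ acts on $X$ by a null map. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:equal}
If $d=0$, then $\A$ has dimension zero as a cogenerating subcategory of itself. So this example has $\alg(H)=\sect(H)=q+1$.
\end{remark}

\subsection{The loss of two}

\begin{theorem}\label{thm:two}
For every $r\geq3$, there is a differential graded algebra $R$ for which $\pi_*\colon\Mod_R\to\Mod_{R_*}$ has $\sect=r$ and $\alg=r-2$.
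\end{theorem}

By Corollary \ref{cor:range}, it is enough to show that $\sect\geq r$ and $\alg\leq r-2$. These are Lemmas \ref{lem:hassection} and \ref{lem:noequiv} below.

\begin{construction}
Let $E$ be the path algebra of the quiver with vertices $0,\dots,4$ and arrows
\[
e\colon0\to1,\quad a\colon1\to2,\quad b\colon2\to3,\quad c\colon3\to1,\quad f\colon1\to4.
\]
We compose paths from left to right, so that modules are representations. Give $c$ degree $r-1$ and the other arrows degree zero. Let $\delta(b)=bcab$, and let $\delta$ kill the vertices and the other arrows. Take $\gamma=0$, invert all non-zero polynomials, and put $K=\F_2(t_1,\dots,t_r)$ and $A=E\#\Omega$.

For an $E$-module $Y$, write $\widehat Y=Y\otimes_EA$. The algebra $\Omega'$ acts naturally on $\widehat Y$ by left multiplication on $A$, and $\widehat Y\simeq Y\otimes K$ as an $E$-module. So for compact $Y'$ we have, compatibly with composition,
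\begin{equation}\label{eq:hat}
\pi_*\map_A(\widehat{Y'},\widehat Y)\cong\pi_*\map_E(Y',Y)\otimes K.
\end{equation}
Let $S$ be the sum of the simple modules at the five vertices, and put $R=\End_A(\widehat S)$. Then $R_*=\Lambda\otimes K$, where $\Lambda=\Ext^*_E(S,S)$ is spanned by five idempotents and classes $\alpha^*$ dual to the arrows, and $\alpha^*\beta^*=0$ for all arrows $\alpha,\beta$.
\end{construction}

\begin{lemma}\label{lem:hassection}
There is a section of order $r$ over all of $\Mod_{R_*}$.
\end{lemma}

\begin{proof}
The algebra $\Lambda$ has radical square zero, and its separated quiver is a union of quivers of type $A$. It therefore has finitely many indecomposable graded modules up to shift, and every graded $\Lambda\otimes K$-module is a sum of scalar extensions of these, see \cite[X.2]{ARS}. Let $G$ be their sum, with shifts chosen so that it contains $\Lambda$, and let $\Gamma=\End_\Lambda(G)$. Since $b$ is the only arrow leaving $2$ and the only arrow entering $3$, exactly one indecomposable $M_b$ has $b^*\neq0$. It is two-dimensional.

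Let $I_i$ be the injective $E$-module dual to the span of the paths ending at $i$. A path $\pi$ from $i$ to $j$ induces $\pi_*\colon I_j\to I_i$, and $(\pi\pi')_*=\pi_*\pi'_*$. The dual of $\delta$ is a connection $\nabla$ on $I_i$ with $[\nabla,\pi_*]=(\delta\pi)_*$. For a $\Lambda$-module $M$, put
\[
Q(M)=\Big(\bigoplus_iM_i\otimes I_i,\ \ \partial=\sum_\alpha\alpha^*\otimes\alpha_*\Big).
\]
Then $Q(\Lambda)$ is the minimal injective resolution of $S$, and $\pi_*\map_E(S,QM)\cong M$ naturally for finite-dimensional $M$.

If $b^*$ vanishes on $M$, then $1\otimes\nabla$ commutes with $\partial$. On $Q(M_b)=(b_*\colon I_3\to I_2)$, we use $\nabla$ on $I_3$ and $\nabla+(bca)_*$ on $I_2$. This commutes with $\partial$ because $(bca)_*b_*=(\delta b)_*$. We obtain a connection on $QG$, and a derivation $\delta=[\nabla,-]$ of the algebra $D$ of its strict $E$-linear endomorphisms.

We claim that $\delta$ takes the subalgebra $\Gamma\subseteq D$ into the boundaries. It kills the identities, the maps between indecomposables other than $M_b$, and the projection of $M_b$ onto its top. Any map from $M_b$ to another indecomposable factors through the top, and any map in the opposite direction factors through the socle. By the Leibniz rule, only the inclusion $\iota\colon I_2\to Q(M_b)$ remains. Here $\delta(\iota)=\iota\circ b_*(ca)_*$ is the boundary of $(ca)_*\colon I_2\to I_3$, which proves the claim.

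For each $j$, let $B(j)\subseteq D$ be the subcomplex consisting of $\Gamma_j$ in degree $j$, the boundaries in degree $j+r-1$, and everything in degrees $\geq j+r$. These form a graded algebra $B$ with gap $r$ and $B^\heartsuit=\Gamma$. By the claim, $\delta$ preserves each $B(j)$. So we can form $B\#\Omega$, with $\Omega$ in weight zero. It has gap $r$, and $(B\#\Omega)^\heartsuit=\Gamma\otimes K$. It acts on the $A$-module $\widehat{QG}$, with $t$ acting by $\nabla\otimes1+1\otimes t$. Now apply Proposition \ref{prop:weights} to $\map_A(\widehat S,\widehat{QG})$, whose homotopy is $G\otimes K$ by \eqref{eq:hat}.
\end{proof}

\begin{lemma}\label{lem:noequiv}
No equivalence $h_{r-1}\Mod_R\simeq h_{r-1}\D(R_*)$ is compatible with homology.
\end{lemma}

\begin{proof}
Let $X$ be the cyclic $E$-module whose basis consists of the initial segments of the path $eabcabcf$, and let $x$ be its generator. Both $E$ and $X$ are concentrated in degrees divisible by $r-1$, and $E$ is hereditary. It follows that
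\[
\pi_0\End_E(X)=\F_2,\qquad \pi_i\End_E(X)=0\ \text{ for }0<i<r-2.
\]
The module $X$ has no connection. Indeed, $x$ spans the part of $X$ at the vertex $0$, so $\nabla x=0$ for degree reasons. The relation $x\cdot eabcf=0$ would then give
\[
0=x\cdot\delta(eabcf)=x\cdot eabcabcf,
\]
which is false.

The module $\widehat X$ lies in the thick subcategory generated by $\widehat S$, which we identify with the perfect $R$-modules. It has $\pi_0\End(\widehat X)=K$. The central units $t_1,\dots,t_r$ of $R_*$ act strictly on every object of $\D(R_*)$. An equivalence as in the statement would thus give an action of $\Z^r$ on $\widehat X$ in $h_{r-1}\Mod_R$, with generators acting by $t_i\in K$. The torus has dimension $r$, so the action lifts to $\Mod_R$.

Now $\widehat X\simeq X\otimes K$ satisfies the hypotheses of Lemma \ref{lem:connection}, with $\gamma=0$. Passing to homology, we get a connection on $X\otimes K$, and so on its summand $X$. This is a contradiction.
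\end{proof}

\subsection{Complex $K$-theory and connective Morava $K$-theory}

Let either $R=KU$, $p=2$ and $N=2$, or $R=k(n)$ and $N=2p^n-2$. Write $\Bbbk=\pi_0R$, let $v$ generate $\pi_NR$, and put $\Theta=\tau_{[0,N]}R_{(p)}$. As $R_*$ is hereditary, \eqref{eq:pp} gives an equivalence of homotopy $(N-1)$-categories.

\begin{theorem}\label{thm:ku}
The $\infty$-categories $h_N\Mod_R$ and $h_N\D(R_*)$ are not equivalent.
\end{theorem}

We will show that an equivalence would allow us to thicken every countable, additively free $\Bbbk$-algebra to a ring spectrum made of copies of $\Theta$. The first lemma says that this is impossible.

\begin{lemma}\label{lem:nolift}
There is a countable $\Bbbk$-algebra $\Lambda$, free as a $\Bbbk$-module, such that no $\mathbf{E}_1$-ring with $\pi_0=\Lambda_{(p)}$ is a sum of copies of $\Theta$ as a spectrum.
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be the $\infty$-category of those retracts of sums of copies of $\Theta$ whose $\pi_0$ is finitely generated over $\Bbbk_{(p)}$. The $k$-invariant of $\Theta$ is $\beta Sq^2$ or $Q_n$, and has order $p$. Hence $\pi_0/p\cong\pi_N/p$ naturally on $\mathcal{T}$. It follows that $\pi_0$ is conservative on $\mathcal{T}$, and that no non-zero object of $\mathcal{T}$ splits into Eilenberg--MacLane spectra.

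Let $\mathcal{F}$ be the category of the modules $\Bbbk^j$, $j\geq 0$. Call a diagram in $\mathcal{F}$ \emph{realizable} if its $p$-localization is $\pi_0$ of a diagram in $\mathcal{T}$. The identity of $\mathcal{F}$ is not realizable: a realization would be additive by conservativity, so its value at $\Bbbk$ would be an $H\Bbbk$-module.

We now make the indexing category smaller. Let $\mathcal{F}^+$ be obtained from $\mathcal{F}$ by adjoining new identities. Then $\mathcal{F}$ embeds in the idempotent completion of $\mathcal{F}^+$, so $\mathcal{F}^+\to\mathcal{F}$ is not realizable. Since $\mathcal{T}$ is an $(N+1)$-category, neither is its restriction to the $(N+2)$-skeleton $W$ of the nerve.

For any simplicial set, the last vertex map from its barycentric subdivision is a localization at the collapsed edges. For a simplex this holds because the map has a fully faithful right adjoint, and the general case follows by induction over skeleta. As $\pi_0$ is conservative, subdivision therefore preserves non-realizability. Faces of non-degenerate simplices of $W$ are non-degenerate, so its second subdivision is the nerve of a countable poset $J$ with $N+3$ levels. Subdividing again, we get a non-realizable diagram on the poset of non-empty chains in $J$.

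Let $P$ be the poset of possibly empty chains in the two lowest levels of $J$, and $P'$ that of possibly empty chains in the other levels. Both have dimension at most $N+1$. The non-empty chains in $J$ form a convex subset of $P\times P'$. Extending by zero gives a non-realizable diagram $\Phi\colon P\times P'\to\mathcal{F}$.

Form the $\Bbbk$-linear category generated by $P^{op}$ and $P'$, together with morphisms $\Hom(x,x')=\Phi(x,x')$ for $x\in P$ and $x'\in P'$. Let $\Lambda$ be its category algebra, with a unit adjoined. Suppose that $\widetilde\Lambda$ is a ring spectrum as in the statement. The homotopy $N$-category of finitely generated projective $\widetilde\Lambda$-modules is the category of such $\Lambda_{(p)}$-modules. By the bound on dimensions, the tautological diagrams of shapes $P^{op}$ and $P'$ lift to $\widetilde\Lambda$-modules. The mapping spectra from the first lift to the second realize $\Phi$, a contradiction.
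\end{proof}

\begin{lemma}\label{lem:endo}
Let $\Lambda$ be a countable $\Bbbk$-algebra which is free as a $\Bbbk$-module. There is an $R_*$-module $M$, concentrated in degrees divisible by $N$, with a left $\Lambda$-action and an equivariant map $\Lambda^2\to M_0$, such that
\begin{enumerate}
\item $M_{(p)}[v^{-1}]=\Lambda^2_{(p)}[v^{\pm1}]$, and
\item for $j=0,1$, every endomorphism of $M$ of degree $jN$ acts on this localization by $v^j\lambda$ for some $\lambda\in\Lambda_{(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\Lambda^2$. Let $W_1,W_2,\dots$ list the left submodules $0\oplus\Lambda$ and $\{(y,y\lambda)\mid y\in\Lambda\}$ for $\lambda\in\Lambda$, each infinitely often. All $V/W_l$ are $\Bbbk$-free. An endomorphism of $V_{(p)}$ preserving every $(W_l)_{(p)}$ is diagonal and right $\Lambda$-linear, hence a left multiplication. So for (2) it suffices to force these submodules to be preserved.

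For $KU$, choose distinct odd primes $\ell_l$, and put $M_0=V+\sum_lW_l[1/\ell_l]\subseteq V_{(2)}$ and $M=M_0[v^{\pm1}]$. The elements of $W_l$ are infinitely $\ell_l$-divisible in $M_0$. The image of $M_0$ in $(V/W_l)_{(2)}$ has no such element except zero. This proves the claim.

For $k(n)$, let $M$ be generated by $V$ and by a copy $W_le_l$ of each $W_l$, in degree $-2lN$, subject to
\[
v^{4l}\,ye_l=v^{2l}y\qquad\text{for }y\in W_l.
\]
Then (1) is clear. Let $\varphi$ have degree $jN$, let $y$ lie in one of the listed submodules $W$, and write $\varphi(y)=v^jy'$ in $M[v^{-1}]$, with $y'\in V$. For large $l$ with $W_l=W$, we have $v^{2l+j}y'=v^{4l}\varphi(ye_l)$ in $M$. Consider the homomorphism
\[
M\to(V/W)\otimes\F_p[v^{\pm1}]/v^{2l+2}\F_p[v]
\]
which is the projection on $V$, is $v^{-2i}$ times the projection on $W_ie_i$ for $i<l$, and is zero on $W_ie_i$ for $i\geq l$. Its image is killed by $v^{4l}$, so it sends $v^{2l+j}y'$ to zero. As $j\leq1$, this forces $y'\in W$.
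\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ku}]
Suppose that $F\colon h_N\Mod_R\to h_N\D(R_*)$ is an equivalence. It commutes with suspension on objects, because $N\geq2$ and $\Sigma X$ corepresents $\pi_1\Map(X,-)$. The object $FR$ is compact and indecomposable, so it is a shift of a cyclic $R_*$-module. Its graded endomorphism group is that of $R$, so this module is free. After a shift we may assume $FR=R_*$, and then $\pi_*FX\cong\pi_*X$ as graded groups.

Take $\Lambda$ from Lemma \ref{lem:nolift} and $M$ from Lemma \ref{lem:endo}, and let $X$ be an $R$-module with $\pi_*X=M$. Then $FX$ is equivalent to a module with zero differential concentrated in degrees divisible by $N$. Its ring of strict endomorphisms is all of $\pi_0\End(FX)$. Transporting along $F$, we see that the map of $\mathbf{E}_1$-rings
\[
\tau_{[0,N-1]}\End(X)\to\pi_0\End(X)=\End(M)_0
\]
has a section. Use it to pull $\tau_{[0,N]}\End(X)$ back to $\Lambda$. The result $\Lambda'$ is a square-zero extension of $\Lambda$ by $\Sigma^N\pi_N\End(X)$ \cite[7.4.1.28]{HA}. Lemma \ref{lem:endo} gives a bimodule map $\pi_N\End(X)\to\Lambda_{(p)}$. Pushing the extension forward along it and localizing at $p$, we obtain an $\mathbf{E}_1$-ring $\widetilde\Lambda$ with $\pi_0=\pi_N=\Lambda_{(p)}$ and no other homotopy.

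The $R_{(p)}[v^{-1}]$-module $X_{(p)}[v^{-1}]$ is free on a $\Bbbk$-basis of $\Lambda^2$. Evaluate at $(1,0)\in\pi_0X$, project onto the first copy of $\Lambda$, and truncate. This gives a map of spectra from $\Lambda'$ to a sum of copies of $\Theta$, which is $\Lambda\to\Lambda_{(p)}$ on $\pi_0$ and the above bimodule map on $\pi_N$. It therefore factors through an equivalence between $\widetilde\Lambda$ and that sum, contradicting Lemma \ref{lem:nolift}.
\end{proof}

\end{document}
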